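\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{mathtools,amssymb,amsthm,bm}
\usepackage[authoryear]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\newcommand{\Fup}{\bm F^{\uparrow}}
\newcommand{\Fdn}{\bm F^{\downarrow}}

\title{\bf An elementary proof of the equilibrium characterization for coordination in complex environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Players who coordinate on the outcomes of risky policies have kinked payoffs. \citet{dallara2026} characterizes the equilibria of such a game with a matrix that records who follows whom. I derive the characterization from one inequality: the smaller of two numbers is at most any weighted average of them. The argument needs no convex analysis, and existence needs no fixed-point theorem. The original formula is correct at interior profiles, but it can fail in both directions if a player keeps the status quo. I prove a version that holds at every profile.
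\end{abstract}

\tableofcontents

\section{Introduction}

Two parties who want similar results have a reason to run the same experiment. Think of two plants that make matching components, each deciding how far to depart from a familiar production process. Neither knows what a new process will deliver, but both know that identical processes deliver identical results. Which choices are stable? What does one plant do if the other does not move at all?

This paper gives an elementary proof of the main result of \citet{dallara2026}, his Proposition 2, which addresses these questions on an arbitrary network. In his game, a Brownian path maps policies to outcomes, so the covariance of two outcomes depends on the smaller of the two policies. His result expresses equilibrium expected outcomes in terms of a \emph{followership}, a matrix that records which player in each pair is closer to the status quo.

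The original argument first establishes concavity of payoffs. It then invokes the first-order condition for a sum of nondifferentiable functions and inverts the resulting system. For existence, it truncates the policy space, applies Brouwer's theorem, and removes the truncation.

I read a followership as a system of weights that writes each minimum of two policies as an average. After a deviation, the average with the old weights is at least the new minimum. This bounds the gain from every deviation by a quadratic (Lemma \ref{lem:bound}), and the bound is exact for small deviations if ties are broken suitably. The bound gives sufficiency and its exactness gives necessity (Proposition \ref{prop:char}). For existence, I minimize the sum of policies over the profiles at which nobody wants a higher policy (Proposition \ref{prop:exist}). The same weights characterize the potential maximizer (Proposition \ref{prop:pot}). I work in the general model of the original paper's supplement, with player-specific drifts and covariances, and I use none of that paper's results.

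The original statements need two corrections, as examples in Section \ref{sec:two} show. First, the characterization omits a term that appears when a player is held at the status quo. I prove it exactly as stated for interior profiles, and with the missing term for all profiles. Second, existence does not follow from the invertibility assumption that is stated. An equilibrium exists for all favorite outcomes if and only if the network has spectral radius below one. I do not revisit the application to organizations.

\paragraph{Related literature}
\citet{callander2011} introduces the Brownian model of complexity. The game, the followership, and the potential are due to \citet{dallara2026}, whose paper grows out of \citet{dallara2024}. Statement numbers refer to the April 2026 version, which contains the only proof I know of. Player by player, condition (c) of my Proposition \ref{prop:char} is his Lemma B.2, which is correct; the error enters when those conditions are multiplied by an inverse matrix. Condition (b) appears, for interior profiles, in his proof of Corollary 2, where it is deduced from the characterization. My contribution is the direct proof and the corrections.

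The spectral bound is familiar from network games without uncertainty \citep{ballester2006}. For such games, \citet{bramoulle2014} and \citet{passacantando2021} describe equilibria with players at a boundary.

The techniques have classical sources. The inequality behind Lemma \ref{lem:bound} is the supergradient inequality for a minimum, which here can be checked by inspection. The existence proof adapts the least-element method for complementarity problems \citep{cottle1972,tamir1974} to a discontinuous map. The auxiliary problem in the proof of Proposition \ref{prop:pot} is an analogue of the dual problem in total-variation denoising \citep{chambolle2004}.

\section{Model}\label{sec:model}

Each player $i\in I=\{1,\dots,n\}$ picks a policy $p_i\in P=[p_0,\infty)$, where $p_0$ is the status quo, and receives a random outcome $X_i(p_i)$. Her payoff is
\[
U_i(\bm p)=-E\Big[\Big(d_i+\sum_{j}g_{ij}X_j(p_j)-X_i(p_i)\Big)^2\Big].
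\]
Here $d_i\in\mathbb R$ is her favorite outcome, and the network $\bm G=(g_{ij})$ is nonnegative with zero diagonal. An \emph{equilibrium} is a pure-strategy Nash equilibrium. A profile is \emph{interior} if $p_i>p_0$ for all $i$.

Payoffs depend only on the first two moments of outcomes. For all $i,j\in I$ and $q,q'\in P$, these are
\[
E(X_i(q))=X_0+\mu_i(q-p_0),\qquad
\cov(X_i(q),X_j(q'))=\sigma_{ij}(\min\{q,q'\}-p_0),
\]
with $\mu_i<0$ and $\sigma_{ij}\ge0$. Let $k_{ij}=\sigma_{ij}/(2|\mu_i|)$. In the \emph{common-path case}, every $X_i$ is the same Brownian motion, with drift $\mu$ and variance parameter $\sigma^2>0$, so every $k_{ij}$ equals the complexity $k=\sigma^2/(2|\mu|)$. This is the case in the main text of \citet{dallara2026}.

Write $\bm x(\bm p)$ for the vector of expected outcomes $x_i=E(X_i(p_i))$, $\rho(\bm G)$ for the spectral radius, and $\bm M=(\bm I-\bm G)^{-1}$ when the inverse exists. Vector inequalities are entrywise, and $[A]$ is $1$ if $A$ is true and $0$ otherwise.

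\paragraph{Analysis}
A matrix $\bm F\in[0,1]^{n\times n}$ is a \emph{$\bm p$-followership} if $f_{ij}=1$ whenever $p_i<p_j$ and $f_{ij}=0$ whenever $p_i>p_j$. Equivalently,
\begin{equation}\label{eq:weights}
\min\{p_i,p_j\}=f_{ij}\,p_i+(1-f_{ij})\,p_j\qquad\text{for all }i,j.
\end{equation}
Two followerships, $\Fup(\bm p)$ and $\Fdn(\bm p)$, break ties as a small upward or downward move by the row player would:
\[
f^{\uparrow}_{ij}=[p_i<p_j],\qquad f^{\downarrow}_{ij}=[p_i\le p_j].
\]
For any $\bm F\in[0,1]^{n\times n}$, define
\[
b_i(\bm F)=d_i+k_{ii}-2\sum_j g_{ij}k_{ij}f_{ij},\qquad
\bm r(\bm p,\bm F)=(\bm I-\bm G)\,\bm x(\bm p)-\bm b(\bm F).
\]
The number $r_i$ measures the incentive of player $i$ to raise her policy. It depends on $\bm F$ only through the off-diagonal entries of row $i$, and it is affine and nondecreasing in them.

\begin{lemma}\label{lem:bound}
If $\bm F$ is a $\bm p$-followership and $p_i+h\in P$, then
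\begin{equation}\label{eq:bound}
U_i(p_i+h,\bm p_{-i})-U_i(\bm p)\le 2|\mu_i|\,r_i(\bm p,\bm F)\,h-\mu_i^2h^2 .
\end{equation}
Equality holds for all small $h>0$ if $\bm F=\Fup(\bm p)$, and for all small $h<0$ if $\bm F=\Fdn(\bm p)$.
\end{lemma}

Thus nobody wants a higher policy at the profiles in
\[
S=\{\bm p\in P^n:\ \bm r(\bm p,\Fup(\bm p))\le\bm 0\}.
\]
One such profile is enough for an equilibrium to exist.

\begin{proposition}\label{prop:exist}
An equilibrium exists if and only if $S$ is nonempty. With the other parameters fixed, an equilibrium exists for every $\bm d$ if and only if $\rho(\bm G)<1$.
\end{proposition}

All proofs are in the appendix.

\section{Two players}\label{sec:two}

This section illustrates the argument and shows why the corrections are needed. Take the common-path case with $n=2$, $g_{12}=g_{21}=g$, $p_0=X_0=0$, $\mu=-1$, and $\sigma^2=2$. Then $k=1$, $x_i=-p_i$, and, for $j\ne i$,
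\begin{align*}
U_i(\bm p)&=-(p_i-gp_j+d_i)^2-2p_i+4g\min\{p_1,p_2\}-2g^2p_j,\\
r_i(\bm p,\bm F)&=-p_i+gp_j-d_i-1+2gf_{ij}.
\end{align*}

First, let $g=1/2$ and $\bm d=(-3,-3)$. At a tie $\bm p=(s,s)$ with $s>0$, we have $r_i=2-s/2+f_{ij}$. By the equality cases of Lemma \ref{lem:bound}, a small upward move pays if $s<4$, and a small downward move pays if $s>6$. For $s\in[4,6]$, the weights $f_{12}=f_{21}=s/2-2$ make $\bm r$ vanish, and \eqref{eq:bound} rules out every deviation. The general proof consists of these same steps.

Second, consider a player at the status quo. Proposition 2 of \citet{dallara2026} asserts that $\bm p$ is an equilibrium if and only if some $\bm p$-followership satisfies
\begin{equation}\label{eq:original}
\bm x(\bm p)\le\bm M\bm b(\bm F),\quad\text{with equality in row $i$ whenever }p_i>p_0.
\end{equation}
Let $g=1/2$ and $\bm d=(3,-4)$. The function $U_2(0,p_2)=-(p_2-4)^2-2p_2$ has its unique maximum at $p_2=3$, and
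\[
U_1(p_1,3)=-(p_1+\tfrac32)^2-2\max\{p_1-3,0\}-\tfrac32
\]
is decreasing on $P$. So $(0,3)$ is an equilibrium and $(0,2)$ is not. Both profiles force $f_{12}=1$ and $f_{21}=0$, which gives $\bm b(\bm F)=(3,-3)$ and $\bm M\bm b(\bm F)=(2,-2)$. Hence \eqref{eq:original} fails at $(0,3)$ and holds at $(0,2)$: it is neither necessary nor sufficient. The formula has player 2 respond to an expected outcome of $2$ for player 1, although no policy has expected outcome above $0$.

Third, let $g=2$ and $\bm d=(-2,-2)$. The matrix $\bm I-\bm G$ is invertible, which is the hypothesis of the original existence statements (Propositions 1 and B.1). But $U_i$ is strictly increasing in $p_i$ on $[0,2p_j+1]$. An equilibrium would need both $p_1>p_2$ and $p_2>p_1$, so none exists.\footnote{The introduction of \citet{dallara2026} alludes to an upper bound on coordination motives, but the formal statements do not impose one.}

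\section{Equilibrium characterization}\label{sec:char}

The main result holds for every profile and every network.

\begin{proposition}\label{prop:char}
For $\bm p\in P^n$, the following are equivalent.
\begin{itemize}
\item[(a)] The profile $\bm p$ is an equilibrium.
\item[(b)] For every $i$, we have $r_i(\bm p,\Fup(\bm p))\le0$ and, if $p_i>p_0$, also $r_i(\bm p,\Fdn(\bm p))\ge0$.
\item[(c)] Some $\bm p$-followership $\bm F$ satisfies $\bm r(\bm p,\bm F)\le\bm 0$, with equality in row $i$ whenever $p_i>p_0$.
\end{itemize}
If $\bm I-\bm G$ is invertible, then $\bm p$ is an equilibrium if and only if there are a $\bm p$-followership $\bm F$ and a vector $\bm\lambda\ge\bm 0$ such that
\begin{equation}\label{eq:main}
\bm x(\bm p)=\bm M\big(\bm b(\bm F)-\bm\lambda\big),\quad\text{and}\quad\lambda_i=0\text{ whenever }p_i>p_0.
\end{equation}
\end{proposition}

At an interior profile $\bm\lambda=\bm 0$, so \eqref{eq:main} is exactly the original condition \eqref{eq:original}. In the common-path case it reads
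\[
\bm x(\bm p)=\bm M\big(\bm d+k(\bm I-2\,\bm G\circ\bm F)\bm 1\big),
\]
where $\circ$ is the entrywise product.

At other profiles, $\lambda_j$ measures how strongly the status quo constrains player $j$. The term $\bm M\bm\lambda$ carries this constraint through the network, including to players who are not constrained themselves. This is the effect that \eqref{eq:original} omits. In the second example of Section \ref{sec:two}, $\bm\lambda=(3/2,0)$ and $\bm M\bm\lambda=(2,1)$, which moves $(2,-2)$ to the true expected outcomes $(0,-3)$.

The conformity result of \citet[Corollary 1]{dallara2026} concerns interior equilibria, so the correction leaves it intact. Let $\bm\beta=\bm M\bm d$ denote the benchmark outcomes without uncertainty.

\begin{corollary}\label{cor:conf}
In the common-path case, let $g_{ij}=g>0$ for all $i\ne j$, and let $\bm I-\bm G$ be invertible. If $\bm p$ is an interior equilibrium and $p_i<p_j$, then
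\[
x_i-x_j\le\beta_i-\beta_j-\frac{2gk}{1+g},
\]
with equality if no third player has a policy in $[p_i,p_j]$.
\end{corollary}

Finally, consider the common-path case with symmetric $\bm G$, and let
\[
v(\bm y)=\bm d'\bm y-\tfrac12\bm y'(\bm I-\bm G)\bm y,\qquad
V(\bm p)=E\big(v(X_1(p_1),\dots,X_n(p_n))\big).
\]
The difference between player $i$'s realized utility and $2v$ does not involve her own outcome, so $2V$ is an exact potential in the sense of \citet{monderer1996}. A matrix $\bm F$ is \emph{skew-complementary} if $f_{ij}+f_{ji}=1$ for all $i,j$. The next result is Proposition 3 of \citet{dallara2026}, with the same two corrections.

\begin{proposition}\label{prop:pot}
In the common-path case, let $\bm G$ be symmetric with $\rho(\bm G)<1$. Then $V$ has a unique maximizer on $P^n$. A profile is this maximizer if and only if it satisfies condition (c) of Proposition \ref{prop:char} with a skew-complementary followership.
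\end{proposition}

\appendix
\section{Proofs}

The first two proofs are the whole argument for the characterization.

\begin{proof}[Proof of Lemma \ref{lem:bound}]
The target $T=d_i+\sum_jg_{ij}X_j(p_j)$ does not depend on player $i$'s policy, because $g_{ii}=0$. A second moment is a squared mean plus a variance, so
\begin{align*}
U_i(p_i+h,\bm p_{-i})={}&-\big(x_i+\mu_ih-E(T)\big)^2-\sigma_{ii}(p_i+h-p_0)-\var(T)\\
&+2\sum_{j\ne i}g_{ij}\sigma_{ij}\big(\min\{p_i+h,p_j\}-p_0\big).
\end{align*}
A minimum is at most a weighted average, so \eqref{eq:weights} gives
\begin{equation}\label{eq:min}
\min\{p_i+h,p_j\}\le f_{ij}(p_i+h)+(1-f_{ij})p_j=\min\{p_i,p_j\}+f_{ij}h .
\end{equation}
Since $g_{ij}\sigma_{ij}\ge0$, the gain from the deviation is at most
\[
\Big(2|\mu_i|\big(x_i-E(T)\big)-\sigma_{ii}+2\sum_jg_{ij}\sigma_{ij}f_{ij}\Big)h-\mu_i^2h^2,
\]
which is the right side of \eqref{eq:bound}. In the two stated cases, $f_{ij}=[p_i+h<p_j]$ for every $j\neq i$ once $|h|$ is small. All the weight in \eqref{eq:min} is then on the smaller number, so equality holds.
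\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:char}]
(a)$\Rightarrow$(b). In the equality cases of Lemma \ref{lem:bound}, the right side of \eqref{eq:bound} is the actual gain, so it is nonpositive. Divide by $h$ and let $h\downarrow0$ to get the first inequality. If $p_i>p_0$, let $h\uparrow0$ to get the second.

(b)$\Rightarrow$(c). Choose $\bm F$ row by row. If $p_i=p_0$, take row $i$ of $\Fup(\bm p)$. Otherwise, $r_i$ is nonpositive at row $i$ of $\Fup(\bm p)$ and nonnegative at row $i$ of $\Fdn(\bm p)$; take a convex combination of the two rows at which it vanishes. The two rows differ only at ties, so $\bm F$ is a $\bm p$-followership.

(c)$\Rightarrow$(a). For every feasible $h$ we have $r_i(\bm p,\bm F)h\le0$: either $r_i=0$, or $p_i=p_0$ and so $h\ge0\ge r_i$. By \eqref{eq:bound}, no deviation pays.

Finally, \eqref{eq:main} is (c) with $\bm\lambda=-\bm r(\bm p,\bm F)$.
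\end{proof}

For existence and for the potential, it helps to index profiles by the vector $\bm t\ge\bm 0$ with $t_i=|\mu_i|(p_i-p_0)$. Then $\bm x(\bm p)=X_0\bm 1-\bm t$, and
\begin{equation}\label{eq:t}
\bm r(\bm p,\bm F)=\bm c(\bm F)-(\bm I-\bm G)\bm t,\qquad\text{where}\quad\bm c(\bm F)=X_0(\bm I-\bm G)\bm 1-\bm b(\bm F).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
Every equilibrium lies in $S$, by Proposition \ref{prop:char}(b). Conversely, let $S$ be nonempty. Each $r_i(\bm p,\Fup(\bm p))$ is a continuous function plus nonnegative multiples of indicators of the open sets $\{p_i<p_j\}$. It is therefore lower semicontinuous, and $S$ is closed. As policies are bounded below, some $\bm p\in S$ minimizes $\sum_ip_i$ on $S$.

If this $\bm p$ violates (b), then $p_i>p_0$ and $r_i(\bm p,\Fdn(\bm p))<0$ for some $i$. Lower $p_i$ by a small $\varepsilon>0$ to obtain $\bm q$. Then
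\[
r_i(\bm q,\Fup(\bm q))=r_i(\bm p,\Fdn(\bm p))+|\mu_i|\varepsilon<0.
\]
For $j\ne i$, neither of the two terms of $r_j$ that can change, $-g_{ji}x_i$ and $2g_{ji}k_{ji}[p_j<p_i]$, increases. So $\bm q\in S$, which contradicts minimality. Hence $\bm p$ satisfies (b) and is an equilibrium.

If $\rho(\bm G)<1$, then $\bm M=\sum_{m\ge0}\bm G^m$ is nonnegative. Take $\bm t=s\bm M\bm 1$ with $s>0$. By \eqref{eq:t}, $\bm r=\bm c(\bm F)-s\bm 1$, which is nonpositive for all $\bm F\in[0,1]^{n\times n}$ once $s$ is large. So $S$ is nonempty, whatever $\bm d$ is.

For the converse, choose $\bm d$ so negative that $c_i(\bm F)>0$ for all $i$ and all $\bm F\in[0,1]^{n\times n}$. If an equilibrium exists, it lies in $S$, and \eqref{eq:t} gives $t_i>\sum_jg_{ij}t_j\ge0$ for all $i$. The nonnegative matrix $(g_{ij}t_j/t_i)$ is similar to $\bm G$ and has row sums below one, so $\rho(\bm G)<1$.
\end{proof}

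\begin{proof}[Proof of Corollary \ref{cor:conf}]
Subtract row $j$ of $(\bm I-\bm G)(\bm x-\bm\beta)=\bm b(\bm F)-\bm d$ from row $i$:
\[
(1+g)\big((x_i-x_j)-(\beta_i-\beta_j)\big)=-2gk\Big(1+\sum_{\ell\ne i,j}(f_{i\ell}-f_{j\ell})\Big).
\]
Each term of the sum is nonnegative, because $p_\ell>p_i$ gives $f_{i\ell}=1$ and $p_\ell\le p_i$ gives $f_{j\ell}=0$. The term vanishes if $p_\ell\notin[p_i,p_j]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pot}]
The hypotheses make $\bm I-\bm G$ and $\bm M$ symmetric and positive definite. Taking expectations,
\[
V(\bm p)=v(\bm x(\bm p))-\frac{\sigma^2}{2}\sum_i(p_i-p_0)+\frac{\sigma^2}{2}\sum_{i,j}g_{ij}\big(\min\{p_i,p_j\}-p_0\big).
\]
Let $\bm F$ be a skew-complementary $\bm p$-followership and $\bm p+\bm h\in P^n$. As in \eqref{eq:min},
\[
\min\{p_i+h_i,p_j+h_j\}\le\min\{p_i,p_j\}+f_{ij}h_i+f_{ji}h_j .
\]
Using the symmetry of $\bm G$ to collect terms,
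\[
V(\bm p+\bm h)-V(\bm p)\le|\mu|\,\bm h'\bm r(\bm p,\bm F)-\tfrac12\mu^2\,\bm h'(\bm I-\bm G)\bm h .
\]
If the pair $(\bm p,\bm F)$ satisfies (c), the right side is negative for $\bm h\ne\bm 0$, so $\bm p$ is the unique maximizer. It remains to construct one such pair, since any maximizer must then equal its profile.

Minimize
\[
Q=\tfrac12(\bm c(\bm F)+\bm\lambda)'\bm M(\bm c(\bm F)+\bm\lambda)
\]
over skew-complementary $\bm F\in[0,1]^{n\times n}$ and $\bm\lambda\ge\bm 0$. A minimizer exists because $\bm F$ ranges over a compact set and $Q\to\infty$ as $\|\bm\lambda\|\to\infty$, uniformly in $\bm F$. At a minimizer, set $\bm t=\bm M(\bm c(\bm F)+\bm\lambda)$.

The derivative of $Q$ in $\lambda_i$ is $t_i$. Hence $\bm t\ge\bm 0$, and $\lambda_i=0$ whenever $t_i>0$. Raising $f_{ij}$ while lowering $f_{ji}$ equally changes $Q$ at rate $2kg_{ij}(t_i-t_j)$. Hence $t_i<t_j$ forces $f_{ij}=1$ and $f_{ji}=0$ if $g_{ij}>0$. If $g_{ij}=0$, we can assign these values without changing $\bm c(\bm F)$. So $\bm F$ is a followership for the profile $p_i=p_0+t_i/|\mu|$. By \eqref{eq:t}, $\bm r(\bm p,\bm F)=-\bm\lambda$, and (c) holds.
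\end{proof}

\begin{thebibliography}{10}

\bibitem[Ballester et~al.(2006)]{ballester2006}
Ballester, Coralio, Antoni Calv\'o-Armengol, and Yves Zenou (2006), ``Who's who in networks. Wanted: The key player.'' \emph{Econometrica}, 74, 1403--1417.

\bibitem[Bramoull\'e et~al.(2014)]{bramoulle2014}
Bramoull\'e, Yann, Rachel Kranton, and Martin D'Amours (2014), ``Strategic interaction and networks.'' \emph{American Economic Review}, 104, 898--930.

\bibitem[Callander(2011)]{callander2011}
Callander, Steven (2011), ``Searching and learning by trial and error.'' \emph{American Economic Review}, 101, 2277--2308.

\bibitem[Chambolle(2004)]{chambolle2004}
Chambolle, Antonin (2004), ``An algorithm for total variation minimization and applications.'' \emph{Journal of Mathematical Imaging and Vision}, 20, 89--97.

\bibitem[Cottle and Veinott(1972)]{cottle1972}
Cottle, Richard W. and Arthur F. Veinott, Jr. (1972), ``Polyhedral sets having a least element.'' \emph{Mathematical Programming}, 3, 238--249.

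\bibitem[Dall'Ara(2024)]{dallara2024}
Dall'Ara, Pietro (2024), \emph{Essays in Microeconomic Theory}. PhD dissertation, Boston College.

\bibitem[Dall'Ara(2026)]{dallara2026}
Dall'Ara, Pietro (2026), ``Coordination in complex environments.'' arXiv:2604.24757; CSEF Working Paper 779.

\bibitem[Monderer and Shapley(1996)]{monderer1996}
Monderer, Dov and Lloyd S. Shapley (1996), ``Potential games.'' \emph{Games and Economic Behavior}, 14, 124--143.

\bibitem[Passacantando and Raciti(2021)]{passacantando2021}
Passacantando, Mauro and Fabio Raciti (2021), ``A note on network games with strategic complements and the Katz--Bonacich centrality measure.'' In \emph{Optimization and Decision Science}, Springer.

\bibitem[Tamir(1974)]{tamir1974}
Tamir, Arie (1974), ``Minimality and complementarity properties associated with Z-functions and M-functions.'' \emph{Mathematical Programming}, 7, 17--31.

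\end{thebibliography}

\end{document}
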